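\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\title{A single bijection for the $(k,l)$-Euler and lecture hall theorems, and its extension to every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konan proved the $(k,l)$-lecture hall and $(k,l)$-Euler theorems of Bousquet-M\'elou and Eriksson by insertion bijections, one for each length and one more for the limit. We give a single piecewise-linear bijection, defined by a closed formula, which proves the $(k,l)$-Euler theorem and restricts to the lecture hall theorem of every length. It also determines the number of parts, and this yields a truncated lecture hall theorem whenever $kl\geq 4$. The result is the rank two case of a lecture hall theorem which we prove for every generalized Cartan matrix and every reduced word. In affine type $A$ we obtain a lecture hall version of the theorems of Glaisher and Xiong--Keith, answering a question of Fu, Tang and Yee.
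\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\N=\Z_{\geq0}$. A \emph{sequence} $\la=(\la_t)_{t\geq1}$ has terms in $\N$, almost all zero, and $\N^n$ is identified with the set of sequences vanishing beyond the index $n$. We put
\[
|\la|_o=\la_1+\la_3+\cdots,\qquad |\la|_e=\la_2+\la_4+\cdots,\qquad
\supp\la=\{t:\la_t>0\},\qquad \ell(\la)=\#\supp\la .
\]
Fix positive integers $k,l$ with $kl\geq4$. The $(k,l)$-sequence $(a_t)$ is given by
\[
a_0=0,\quad a_1=1,\quad a_{2t}=l\,a_{2t-1}-a_{2t-2},\quad a_{2t+1}=k\,a_{2t}-a_{2t-1},
\]
and $(\bar a_t)$ denotes the $(l,k)$-sequence. We write $a^{[r]}=a$ for even $r$ and $a^{[r]}=\bar a$ for odd $r$. Three sets are attached to these data.
\begin{enumerate}
\item The set $\Lh_n$ of \textbf{lecture hall partitions} consists of the $\la\in\N^n$ with
\[
\frac{\la_1}{a^{[n]}_n}\geq\frac{\la_2}{a^{[n]}_{n-1}}\geq\cdots\geq\frac{\la_n}{a^{[n]}_1}\geq0 .
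\]
Up to reversing the parts, this is the set $\Lh_n^{(k,l)}$ of \cite{Ko} for even $n$, and $\Lh_n^{(l,k)}$ for odd $n$.
\item Let $\theta_t=\big(kl+\sqrt{kl(kl-4)}\big)/(2k)$ for odd $t$, and let $\theta_t$ be the same fraction with denominator $2l$ for even $t$. The set $\Lh$ of \textbf{Euler partitions} consists of the sequences such that $\la_t>\theta_t\la_{t+1}$ whenever $\la_{t+1}>0$.
\item The set $\B$ consists of all sequences $m$, where $m$ stands for the partition having $m_t$ parts $b_t=a_t+\bar a_{t-1}$. We put $\B_n=\N^n\subset\B$.
\end{enumerate}
For $k=l=2$, the set $\Lh$ is that of partitions into distinct parts, and $b_t=2t-1$. So the next statement contains Euler's theorem and the original lecture hall theorem \cite{BME1}.

\begin{theo}[\cite{BME2}; see \cite{Ko} for the whole range $kl\geq 4$]\label{theo:bme}
With $X_t=x^{a_t}y^{\bar a_{t-1}}$,
\[
\sum_{\la\in\Lh_n}x^{|\la|_o}y^{|\la|_e}=\prod_{t=1}^n\frac1{1-X_t},
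\qquad
\sum_{\la\in\Lh}x^{|\la|_o}y^{|\la|_e}=\prod_{t\geq1}\frac1{1-X_t}.
\]
\end{theo}

Savage and Yee \cite{SY} found insertion bijections for $k=l$. Konan \cite{Ko} extended them to all $kl\geq4$ and identified them with the recursive bijections of \cite{BME2}. These maps depend on $n$, and the map $\B\to\Lh$ does not send $\B_n$ to $\Lh_n$. For instance, when $k=l=2$ it sends $3+3\in\B_2$ to $(3,2,1)\notin\Lh_2$. More is known when $k=l=2$. Corteel and Savage \cite{CS} counted lecture hall partitions by their number of positive parts. Recently Wang and Zhang \cite{WZ} built one bijection for Euler's theorem which is compatible with every $n$, and which controls the number of parts and their parities.

Our first aim is to do this for all $k$ and $l$. For $p\geq2$ and a finite set $S$ of positive integers, define $\rho_p(S)$ by
\begin{equation}\label{eq:rho}
\rho_p(\emptyset)=0,\qquad \rho_p(S)=\min(p,t)+\rho_p\big(S\cap[1,t-p]\big)\quad\text{where }t=\max S .
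\end{equation}
For $m\in\B$ and $r\geq0$, set
\begin{equation}\label{eq:P}
P_r(m)=\min\ \sum_{q\geq1}a^{[r]}_q\,m_{t_q},
\end{equation}
the minimum being over all $1\leq t_1<t_2<\cdots$ with $t_q\leq q+r$ and $t_q\equiv q+r\pmod 2$ for every $q$.

\begin{theo}[The refined $(k,l)$-Euler theorem]\label{theo:kl}
Let $kl\geq4$. The formula
\[
\la_t=P_{t-1}(m)-P_{t+1}(m)\qquad(t\geq1)
\]
defines a bijection $\Xi:m\mapsto\la$ from $\B$ onto $\Lh$ with the following properties.
\begin{enumerate}
\item $|\la|_o=\sum_t a_tm_t$ and $|\la|_e=\sum_t\bar a_{t-1}m_t$.
\item For every $n$, we have $\la\in\Lh_n$ if and only if $m\in\B_n$.
\item $\ell(\la)=\rho_2(\supp m)$.
\item If $l$ is even, $\la$ and $m$ have the same number of odd terms of odd index. If $k$ is even, they have the same number of odd terms of even index.
\end{enumerate}
\end{theo}

Parts (1) and (2) prove every identity of Theorem \ref{theo:bme} with the same map. For $k=l=2$, the number $\rho_2(\supp m)$ is the block odd index of Li, Wang and Xu (see \cite{WZ}), and we recover \cite[Theorem 1.8]{WZ}. Part (3) enumerates the lecture hall partitions attached to any block of consecutive terms of a $(k,l)$-sequence.

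\begin{cor}[The truncated $(k,l)$-lecture hall theorem]\label{cor:trunc}
Let $Y_1=\dfrac{zX_1}{1-X_1}$ and $Y_t=\dfrac{z^2X_t}{(1-X_{t-1})(1-X_t)}$ for $t\geq2$. Then
\[
\sum_{\la\in\Lh_n}z^{\ell(\la)}x^{|\la|_o}y^{|\la|_e}=\sum_T\prod_{t\in T}Y_t ,
\]
where $T$ runs over the subsets of $\{1,\dots,n\}$ without two consecutive elements. The same holds for $\Lh$, with $T$ finite but unbounded.
\end{cor}

Our second aim is to remove the restriction to two parameters. Let $I$ be a finite set and let $(-c_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not necessarily symmetrizable. Thus $c_{ii}=-2$, and for $i\neq j$ we have $c_{ij}\in\N$, with $c_{ij}=0$ if and only if $c_{ji}=0$. Let $\mathfrak g$ be the Kac--Moody algebra with generators $e_i,f_i,h_i$ and simple roots $\alpha_i$ such that $\alpha_i(h_j)=-c_{ij}$. The simple reflections of its Weyl group act by $s_ih_j=h_j+c_{ij}h_i$. For a dominant integral weight $\omega$, let $v_\omega$ be a highest weight vector of the irreducible module $V(\omega)$. The fundamental weights are denoted by $\omega_i$.

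Let $\ii=(i_1,\dots,i_n)$ be a reduced word of an element $w$, and put $\beta_t=s_{i_1}\cdots s_{i_{t-1}}h_{i_t}$. Following Berenstein and Zelevinsky \cite{BZ}, we consider finite sets of \emph{trails}:
\begin{align*}
\T_i&=\{\pi\in\N^n:\ f_{i_1}^{\pi_1}\cdots f_{i_n}^{\pi_n}f_i\,v_{\omega_i}\text{ is nonzero, of weight }w\omega_i\},\\
\U_r(\omega)&=\{\pi\in\N^n:\ f_{i_n}^{\pi_n}\cdots f_{i_1}^{\pi_1}v_{\omega}\text{ is nonzero, of weight }s_{i_n}\cdots s_{i_{r+1}}\omega\}.
\end{align*}
To $\pi\in\T_i$ we attach the linear form
\begin{equation}\label{eq:phi}
\varphi_{i,\pi}(\la)=\sum_{t=1}^n\big(\pi_t-\gamma_t(h_{i_t})\big)\la_t,
\qquad \gamma_t=\omega_i-\alpha_i-\sum_{q>t}\pi_q\alpha_{i_q}.
\end{equation}
The \textbf{$\ii$-lecture hall partitions} are the elements of
\[
\Lh(\ii)=\{\la\in\Z^n:\ \varphi_{i,\pi}(\la)\geq0\text{ for all }i\in I,\ \pi\in\T_i\}.
\]

\begin{theo}[The lecture hall theorem in every rank]\label{theo:gen}
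We have $\Lh(\ii)\subset\N^n$, and the map $\Xi_\ii$ of Section \ref{sec:bij} is a bijection from $\N^n$ onto $\Lh(\ii)$. For $m\in\N^n$, $\la=\Xi_\ii(m)$ and $0\leq r\leq n$, the following hold.
\begin{enumerate}
\item $\sum_t\la_th_{i_t}=\sum_tm_t\beta_t$. Hence, writing $x^{\sum n_ih_i}=\prod x_i^{n_i}$,
\[
\sum_{\la\in\Lh(\ii)}x_{i_1}^{\la_1}\cdots x_{i_n}^{\la_n}=\prod_{t=1}^n\frac1{1-x^{\beta_t}} .
\]
\item If $m_n=0$, then $\la=\big(\Xi_{(i_1,\dots,i_{n-1})}(m_1,\dots,m_{n-1}),0\big)$.
\item $\la_{r+1}=\cdots=\la_n=0$ if and only if the word $(i_t)_{t\notin\supp m}$ has a subword which is a reduced word of $s_{i_{r+1}}\cdots s_{i_n}$.
\item If $c_{ij}$ is even for all $j$, then $(\la_t)_{i_t=i}$ and $(m_t)_{i_t=i}$ have the same number of odd terms.
\item For every dominant integral weight $\omega$,
\[
\sum_{t>r}\omega(h_{i_t})\la_t=\min_{\pi\in\U_r(\omega)}\ \sum_t\pi_tm_t .
\]
\end{enumerate}
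\end{theo}

By (2), every infinite reduced word gives an Euler-type theorem together with all its finite versions. The word $1,2,1,2,\dots$ gives Theorem \ref{theo:kl}. We make the inequalities explicit for one more family, the cyclic word in affine type $A$.

For $p\geq2$ and $\la\in\N^n$, put $\Delta_\tau=\la_{n+1-\tau}-\la_{n+2-\tau}$ for $1\leq\tau\leq n$. Let $\G_{p,n}$ be the set of $\la_1\geq\cdots\geq\la_n\geq0$ such that
\begin{equation}\label{eq:G}
\sum_{b=1}^B\Delta_{b+(p-1)\mu_b}\ \geq\ \sum_{b=1}^B\Delta_b
\end{equation}
for all integers $\mu_1\geq\cdots\geq\mu_B\geq1$ for which every index $b+(p-1)\mu_b$ is at most $n$. Let $N_1<N_2<\cdots$ be the positive integers not divisible by $p$.

\begin{theo}[The lecture hall form of Glaisher's theorem]\label{theo:gl}
There is a weight-preserving bijection from the partitions with no part divisible by $p$ onto the partitions $\la$ with no part occurring $p$ or more times, with the following properties. Here $m_t$ is the multiplicity of $N_t$ in the preimage of $\la$.
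\begin{enumerate}
\item For $1\leq j<p$, the preimage has $\sum_{t\equiv j\ (\mathrm{mod}\ p)}(\la_t-\la_{t+1})$ parts congruent to $j$ modulo $p$.
\item For every $n$, we have $\la\in\G_{p,n}$ if and only if all parts of the preimage are at most $N_n$.
\item $\ell(\la)=\rho_p(\supp m)$.
\end{enumerate}
\end{theo}

Part (1) alone is the refinement by Xiong and Keith \cite{XK} of Glaisher's theorem \cite{Gl}. Fu, Tang and Yee \cite{FTY} asked for a lecture hall version of it, and found one for the subclass of $p$-falling partitions. Parts (1) and (2) give one without restriction.

\begin{ex}
The set $\G_{3,4}$ consists of the $\la_1\geq\la_2\geq\la_3\geq\la_4\geq0$ with $\la_2\geq\la_3+\la_4$ and $\la_1\geq2\la_3$. It is equinumerous with the partitions into parts $1,2,4,5$.
\end{ex}

The method owes much to the theory of canonical bases. Trails, the operators $Z_i$ of Section \ref{sec:well}, and the use of tropicalization all come from \cite{BZ}. For finite type, the analogues of our cone and of formula (5) are the string cones and the transition from Lusztig data to string data found there. Our algorithm was suggested by Saito's reflection of crystals \cite{Sa}, and part (3) by the pleasant diagrams of \cite{MPP}. For Kac--Moody algebras, polyhedral realizations of crystals go back to \cite{NZ}, and PBW and string data attached to $w$ are studied in \cite{JP}. A different link between lecture hall partitions and representation theory is given in \cite{CCFL}. Our proofs use none of these results, and no crystals.

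Section \ref{sec:prem} collects the standard facts that we need. Section \ref{sec:bij} describes $\Xi_\ii$, and Section \ref{sec:trails} states three lemmas on trails. Theorem \ref{theo:gen} is proved in Section \ref{sec:well}, Theorem \ref{theo:kl} in Section \ref{sec:kl}, and Theorem \ref{theo:gl} in Section \ref{sec:gl}. The lemmas are proved in the appendix.

\section{Preliminary}\label{sec:prem}

\subsection{Properties of $(k,l)$-sequences}
We use the following from \cite[Section 2.1]{Ko}. The numbers $a_t,\bar a_t$ are positive for $t\geq1$, and $a_t=\bar a_t$ for odd $t$. As $N\to\infty$, the ratio $a_{N+1}/\bar a_N$ decreases strictly to $\theta_1$, and $\bar a_{N+1}/a_N$ decreases strictly to $\theta_2$.

The inequalities defining $\Lh_n$ say that $\la_t/\la_{t+1}$ is at least the first of these ratios for odd $t$, and at least the second for even $t$, with $N=n-t$. Consequently
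\begin{equation}\label{eq:union}
\Lh=\bigcup_{n\geq1}\Lh_n .
\end{equation}

\subsection{Highest weight modules}
Let $V=V(\omega)$ and $v=v_\omega$. The facts below hold for every generalized Cartan matrix \cite[Chapters 3, 9 and 10]{Kac}.
\begin{itemize}
\item[(F1)] For each $i$, the action of $e_i,f_i,h_i$ is locally finite and integrates to $SL_2(\mathbb C)$. In particular, if $\gamma(h_i)\geq0$, then $f_i^{\gamma(h_i)}$ is an isomorphism of weight spaces $V_\gamma\to V_{s_i\gamma}$. We write
\[
E_i(A)=\exp(Ae_i),\qquad F_i(A)=\exp(Af_i),
\]
we let $A^{h_i}$ act on $V_\gamma$ by $A^{\gamma(h_i)}$, and we let $\bar s_i$ be the action of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
\item[(F2)] The weights of $V$ lie in $\omega-\sum\N\alpha_i$. If $\bar u$ is a product of operators $\bar s_i^{\pm1}$ lifting an element $u$ of the Weyl group, then $\bar uV_\gamma=V_{u\gamma}$, and $\bar ue_j\bar u^{-1}$ acts as a root vector for $u\alpha_j$. In particular $\dim V_{u\omega}=1$.
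\item[(F3)] There is a nondegenerate symmetric bilinear form on $V$ with $\langle v,v\rangle=1$, for which distinct weight spaces are orthogonal and $e_i,f_i$ are adjoint.
\item[(F4)] If $(j_1,\dots,j_N)$ is reduced, then $s_{j_1}\cdots s_{j_{N-1}}\alpha_{j_N}$ and $s_{j_1}\cdots s_{j_{N-1}}h_{j_N}$ are positive. If all $\omega(h_i)>0$, the stabilizer of $\omega$ in the Weyl group is trivial.
\end{itemize}
We also use two properties of Coxeter groups \cite[Sections 1.4 and 3.3]{BB}. Every word for $u$ has a subword which is a reduced word for $u$. A word with no two equal adjacent letters, to which no commutation or braid move applies, is reduced, and is the only reduced word of its product.

\subsection{Tools}
If $R$ is an expression built from variables by addition, multiplication and division, $R^{\mathrm{trop}}$ is obtained by replacing these operations by $\min$, $+$ and $-$.

\begin{lem}\label{lem:trop}
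Suppose that such an expression $R(A_1,\dots,A_n)$ agrees on $\R_{>0}^n$ with a Laurent polynomial $\sum_{e\in\mathcal E}\kappa_eA^e$, where $\mathcal E\subset\Z^n$ is finite and all $\kappa_e$ are nonzero complex numbers. Then $R^{\mathrm{trop}}(\xi)=\min_{e\in\mathcal E}e\cdot\xi$ for all $\xi\in\R^n$.
\end{lem}

\begin{lem}\label{lem:sub}
Let $i_t=t\bmod p$, $S\subset\{1,\dots,n\}$ and $0\leq r\leq n$. Then $(i_{r+1},\dots,i_n)$ is a subword of $(i_t)_{t\leq n,\,t\notin S}$ if and only if $r\geq\rho_p(S)$.
\end{lem}

\section{Bijections}\label{sec:bij}

\subsection{The map $\Xi_\ii$}
Let $m\in\Z^n$. We build $\la=\Xi_\ii(m)$ in $n$ passes, numbered $j=n,n-1,\dots,1$ and performed in this order. Before pass $j$, the entries $\la_{j+1},\dots,\la_n$ are present. The pass starts with a \emph{carry} $d=m_j$ and visits the positions $t=n,n-1,\dots,j+1$.
\begin{enumerate}
\item If $i_t\neq i_j$, do
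\begin{equation}\label{eq:step1}
d\mapsto d+c_{i_ji_t}\la_t .
\end{equation}
\item If $i_t=i_j$, do
\begin{equation}\label{eq:step2}
(\la_t,d)\mapsto\big(\min(\la_t,d),\ d-\la_t-\min(\la_t,d)\big).
\end{equation}
\end{enumerate}
The pass ends by setting $\la_j=d$.

Both steps are invertible. The inverse of \eqref{eq:step2} is $(\la_t,d)\mapsto(\la_t-\mu,\,2\la_t+d-\mu)$, where $\mu=\min(0,\la_t+d)$. Thus $\Xi_\ii$ is a bijection of $\Z^n$.

\begin{ex}
Let $\ii=(1,2,1,2)$, $c_{12}=l=3$, $c_{21}=k=2$ and $m=(1,0,2,1)$. This is the partition $1+7+7+17$. The four passes produce
\[
(1),\qquad(5,1),\qquad(9,5,0),\qquad(22,9,1,0),
\]
and the carry takes the values $1,1,-5,22$ in the last one. We have $\frac{22}{12}\geq\frac95\geq\frac13\geq0$, and there are $\rho_2(\{1,3,4\})=3$ positive parts. Formula \eqref{eq:P} gives $(P_0,P_1,P_2,P_3)=(23,9,1,0)$, in agreement with Theorem \ref{theo:kl}.
\end{ex}

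\subsection{First properties}

\begin{prop}\label{prop:easy}
Parts (1), (2) and (4) of Theorem \ref{theo:gen} hold for $m\in\N^n$ and $\la=\Xi_\ii(m)$, except possibly for the generating function.
\end{prop}

\begin{proof}
Let $i=i_j$. Pass $j$ changes only entries with letter $i$, and it ends with
\[
\la_j=m_j+\sum_{t>j,\ i_t\neq i}c_{ii_t}\la_t-\sum_{t>j,\ i_t=i}\big(\la_t^{\mathrm{old}}+\la_t^{\mathrm{new}}\big).
\]
So it replaces $h=\sum\la_th_{i_t}$ by $s_ih+m_jh_i$. This gives (1).

If $m_n=0$, the first pass sets $\la_n=0$. Each later pass meets this entry with a carry $m_j\geq0$, and neither of them changes. This gives (2).

Under the hypothesis of (4), step \eqref{eq:step1} keeps the parity of the carry in the passes with letter $i$. Step \eqref{eq:step2} turns $(\la_t,d)$ into a pair congruent to $(\min(\la_t,d),\max(\la_t,d))$ modulo $2$. Hence such a pass adds one odd entry with letter $i$ if $m_j$ is odd, and none otherwise.
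\end{proof}

\section{Combinatorics of trails}\label{sec:trails}

\subsection{Arbitrary rank}

\begin{lem}\label{lem:mono}
Let $1\leq t\leq n$ and $\pi\in\U_{t-1}(\omega_{i_t})$. There is $\pi'\in\U_t(\omega_{i_t})$ with $\pi'_q\leq\pi_q$ for all $q$.
\end{lem}

\begin{lem}\label{lem:bruhat}
Let $\omega(h_i)=1$ for all $i$, and let $Q\subset\{1,\dots,n\}$. The set $\U_r(\omega)$ has an element supported in $Q$ if and only if $(i_t)_{t\in Q}$ has a subword which is a reduced word of $s_{i_{r+1}}\cdots s_{i_n}$.
\end{lem}

\subsection{Rank two}
Let $I=\{1,2\}$, $c_{12}=l$ and $c_{21}=k$. Fix $i\in I$. Let $o_q$ be the letter $i$ for odd $q$ and the other letter for even $q$. Put $g=a$ if $i=1$, and $g=\bar a$ if $i=2$. Define $\nu_0=\omega_i$ and $\nu_q=s_{o_q}\nu_{q-1}$. The recurrence for $g$ gives, by induction,
\begin{equation}\label{eq:nu}
\nu_{q-1}(h_{o_q})=g_q,\qquad \nu_q=\nu_{q-1}-g_q\alpha_{o_q},\qquad \nu_q(h_{o_q})=-g_q .
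\end{equation}
Given a word $(j_1,\dots,j_N)$ on $I$, call $\pi\in\N^N$ \emph{$\sigma$-straight} if its nonzero entries are $g_1,\dots,g_\sigma$, in this order, at positions carrying the letters $o_1,\dots,o_\sigma$.

\begin{lem}\label{lem:straight}
Consider the $\pi\in\N^N$ such that $f_{j_N}^{\pi_N}\cdots f_{j_1}^{\pi_1}v_{\omega_i}$ is nonzero, of weight $\nu_\sigma$. They include all $\sigma$-straight vectors, and each of them is a convex combination of $\sigma$-straight vectors.
\end{lem}

\section{Well-definedness of $\Xi_\ii$}\label{sec:well}

\subsection{Lifting the algorithm}
We run the same passes on $M\in\R_{>0}^n$, with entries $\Lambda_t$ and carry $D$, replacing \eqref{eq:step1} and \eqref{eq:step2} by
\[
D\mapsto D\Lambda_t^{c_{i_ji_t}},\qquad
(\Lambda_t,D)\mapsto\Big(\Lambda_t+D,\ \frac{D}{\Lambda_t(\Lambda_t+D)}\Big).
\]
The second step has inverse
\[
(\Lambda_t,D)\mapsto\Big(\frac{\Lambda_t}{1+\Lambda_tD},\ \frac{\Lambda_t^2D}{1+\Lambda_tD}\Big).
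\]
So $M\mapsto\Lambda$ is a bijection of $\R_{>0}^n$. It and its inverse are subtraction-free, and they tropicalize to $\Xi_\ii$ and $\Xi_\ii^{-1}$.

On $V(\omega)$, let $Z_i(A)=F_i(A)A^{-h_i}$. This is the action of $\left(\begin{smallmatrix}1/A&0\\1&A\end{smallmatrix}\right)$. We have
\begin{align}
Z_j(A)E_i(D)&=E_i(DA^{c_{ij}})\,Z_j(A)\qquad(j\neq i),\label{eq:c1}\\
Z_i(A)E_i(D)&=E_i\Big(\frac{D}{A(A+D)}\Big)Z_i(A+D),\label{eq:c2}\\
Z_i(D)&=E_i(1/D)\,\bar s_i\,E_i(D).\label{eq:c3}
\end{align}
The first identity follows from $[e_i,f_j]=0$ and $\alpha_i(h_j)=-c_{ij}$. The other two are identities of $2\times2$ matrices. Put
\[
\mathbf Z_r=Z_{i_{r+1}}(\Lambda_{r+1})\cdots Z_{i_n}(\Lambda_n),\qquad
\mathbf E=E_{i_n}(M_n)\cdots E_{i_1}(M_1).
\]

\begin{prop}\label{prop:fact}
At the end of the algorithm, $\mathbf Z_r=\mathbf U_r\mathbf G_r\mathbf E$ for $0\leq r\leq n$. Here $\mathbf U_r$ is a product of operators $E_j(A)$, with $\mathbf U_0=1$, and
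\[
\mathbf G_r=E_{i_{r+1}}(A_{r+1})\bar s_{i_{r+1}}\cdots E_{i_n}(A_n)\bar s_{i_n}
\]
for some real numbers $A_t$.
\end{prop}

\begin{proof}
By \eqref{eq:c1} and \eqref{eq:c2}, pass $j$ records the motion of $E_{i_j}(M_j)$ from right to left through the product of the $Z$'s. Thus, for $r\geq j$,
\begin{equation}\label{eq:pass}
\mathbf Z_r^{\mathrm{old}}E_{i_j}(M_j)=E_{i_j}(D)\,\mathbf Z_r^{\mathrm{new}},
\end{equation}
where $D$ is the carry once the positions greater than $r$ have been visited. Taking $r=j$ and using \eqref{eq:c3},
\[
\mathbf Z_{j-1}^{\mathrm{new}}=Z_{i_j}(D)\mathbf Z_j^{\mathrm{new}}=E_{i_j}(1/D)\,\bar s_{i_j}\,\mathbf Z_j^{\mathrm{old}}E_{i_j}(M_j).
\]
By induction, $\mathbf Z_r=\mathbf G_rE_{i_n}(M_n)\cdots E_{i_{r+1}}(M_{r+1})$ just after pass $r+1$. By \eqref{eq:pass}, each later pass $j$ multiplies $\mathbf Z_r$ by $E_{i_j}(M_j)$ on the right and by some $E_{i_j}(-D)$ on the left.
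\end{proof}

\subsection{Proof that $\Xi_\ii(\N^n)=\Lh(\ii)$}
Let $i$ occur in $\ii$, and put $v=v_{\omega_i}$ and $\bar w=\bar s_{i_1}\cdots\bar s_{i_n}$. Move the $\bar s_{i_t}$ to the left in $\mathbf G_0$. This shows that $\bar w^{-1}\mathbf G_0$ is a product of exponentials of root vectors for the roots $s_{i_n}\cdots s_{i_t}\alpha_{i_t}$, which are negative by (F4). It therefore does not change the coefficient of $v$ in any vector. Since $E_j(A)f_iv=f_iv+\delta_{ij}Av$, Proposition \ref{prop:fact} gives
\[
\langle\bar w^{-1}\mathbf Z_0f_iv,v\rangle=\langle\mathbf Ef_iv,v\rangle=\sum_{t:\,i_t=i}M_t .
\]
On the other hand, for $\xi\in V_\gamma$,
\[
Z_j(A)\xi=\sum_{q\geq0}\frac{A^{q-\gamma(h_j)}}{q!}f_j^q\xi .
\]
Hence the left side is a sum over $\pi\in\T_i$ of monomials in $\Lambda$, whose exponents are the coefficients of $\varphi_{i,\pi}$. Each monomial has a nonzero coefficient, because $\dim V_{w\omega_i}=1$. Distinct trails give distinct monomials, because \eqref{eq:phi} determines $\pi_n,\pi_{n-1},\dots$ in turn. By Lemma \ref{lem:trop}, for all $m\in\Z^n$ and $\la=\Xi_\ii(m)$,
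\[
\min_{t:\,i_t=i}m_t=\min_{\pi\in\T_i}\varphi_{i,\pi}(\la).
\]
If $i$ does not occur in $\ii$, then $w\omega_i=\omega_i$ and $\T_i$ is empty. So $m\in\N^n$ if and only if $\la\in\Lh(\ii)$. As $\Xi_\ii$ is a bijection of $\Z^n$, it maps $\N^n$ bijectively onto $\Lh(\ii)$.

\subsection{The closed formula}
Let $v=v_\omega$ and $\bar u=\bar s_{i_{r+1}}\cdots\bar s_{i_n}$. Move the $\bar s_{i_t}$ to the right in $\mathbf G_r$. By (F4), $\mathbf G_r\bar u^{-1}$ is a product of exponentials of positive root vectors, so it fixes $v$. So does $\mathbf U_r$. Proposition \ref{prop:fact} then gives $\mathbf Z_r^{-1}v=\mathbf E^{-1}\bar u^{-1}v$. Pairing with $v$ and using (F3),
\[
\prod_{t>r}\Lambda_t^{\omega(h_{i_t})}=\big\langle\bar u^{-1}v,\ F_{i_n}(-M_n)\cdots F_{i_1}(-M_1)v\big\rangle=\sum_{\pi\in\U_r(\omega)}\kappa_\pi M^\pi .
\]
All $\kappa_\pi$ are nonzero, since the form is nondegenerate on the weight space spanned by $\bar u^{-1}v$. Lemma \ref{lem:trop} now gives part (5) of Theorem \ref{theo:gen}.

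\subsection{Non-negativity and truncation}
Let $m\in\N^n$. By part (5) with $\omega=\omega_{i_t}$,
\[
\la_t=\min_{\pi\in\U_{t-1}(\omega)}\pi\cdot m-\min_{\pi\in\U_t(\omega)}\pi\cdot m ,
\]
which is non-negative by Lemma \ref{lem:mono}. Hence $\Lh(\ii)\subset\N^n$.

Now take $\omega(h_i)=1$ for all $i$. By part (5) and non-negativity, $\la_{r+1}=\cdots=\la_n=0$ if and only if some element of $\U_r(\omega)$ vanishes on $\supp m$. Part (3) follows from Lemma \ref{lem:bruhat}. Together with Proposition \ref{prop:easy}, this proves Theorem \ref{theo:gen}.\qed

\section{The case of $(k,l)$-sequences}\label{sec:kl}

Let $c_{12}=l$ and $c_{21}=k$, and let $\ii=(1,2,1,\dots)$ have length $n$. As $kl\geq4$, the Weyl group is infinite dihedral. So $\ii$ is reduced, and each of its suffixes is the only reduced word of its product.

\subsection{Proof that $\Lh(\ii)=\Lh_n$}
We apply Lemma \ref{lem:straight} to the word $(i,i_n,\dots,i_1)$ and the vectors $(1,\pi_n,\dots,\pi_1)$ with $\pi\in\T_i$. The first entry of a straight vector is $0$ or $1$, so all straight vectors in the resulting convex combination begin with $1$. As $\varphi_{i,\pi}$ is affine in $\pi$, the straight trails suffice to define $\Lh(\ii)$. By \eqref{eq:nu}, for such a trail the coefficient of $\la_t$ in \eqref{eq:phi} vanishes whenever $\pi_t\neq0$.

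If $i=i_n$, then $w\omega_i=\nu_n$. There is one straight trail. It uses every position except $n$, and its form is $-\nu_1(h_i)\la_n=\la_n$.

If $n\geq2$ and $i=i_{n-1}$, then $w\omega_i=\nu_{n-1}$ and $g=a^{[n]}$. A straight trail uses $n-2$ positions, with alternating letters beginning with $i_n$. So it omits two adjacent positions $t+1$ and $t$, and any $1\leq t<n$ is possible. These positions carry the letters $o_{n-t+1}$ and $o_{n-t}$, and $\gamma_{t+1}=\gamma_t=\nu_{n-t}$. By \eqref{eq:nu}, the form is
\[
a^{[n]}_{n-t}\la_t-a^{[n]}_{n-t+1}\la_{t+1}.
\]
We have obtained exactly the inequalities defining $\Lh_n$.

By Theorem \ref{theo:gen}(2) and \eqref{eq:union}, the bijections $\Xi_\ii:\B_n\to\Lh_n$ are the restrictions of one bijection $\Xi:\B\to\Lh$. This gives Theorem \ref{theo:kl}(2).

\subsection{Equivalence to the formula \eqref{eq:P}}
Fix $m$ and $r$, and choose $n>r$ with $m\in\B_{n-r}$. Take $i=i_{r+1}$, so that $g=a^{[r]}$ and $s_{i_n}\cdots s_{i_{r+1}}\omega_i=\nu_{n-r}$. Theorem \ref{theo:gen}(5) and Lemma \ref{lem:straight} give
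\[
\la_{r+1}+\la_{r+3}+\cdots=\min\sum_{q=1}^{n-r}a^{[r]}_qm_{t_q},
\]
over all $1\leq t_1<\cdots<t_{n-r}\leq n$ with $t_q\equiv q+r\pmod2$. These are the initial segments of the sequences in \eqref{eq:P}. The later terms in \eqref{eq:P} vanish, since $t_q\geq q$. Therefore
\[
\la_{r+1}+\la_{r+3}+\cdots=P_r(m),
\]
and $\la_t=P_{t-1}(m)-P_{t+1}(m)$. For $r=0$ and $r=1$ the only admissible sequence is $t_q=q+r$, which gives Theorem \ref{theo:kl}(1).

\subsection{The number of parts}
In an element of $\Lh_n$, a zero is followed only by zeros. By Theorem \ref{theo:gen}(3) and Lemma \ref{lem:sub}, $\ell(\la)\leq r$ if and only if $\rho_2(\supp m)\leq r$. This is part (3) of Theorem \ref{theo:kl}, and part (4) is Theorem \ref{theo:gen}(4).\qed

\begin{proof}[Proof of Corollary \ref{cor:trunc}]
Let $T$ be the set of successive maxima met when computing $\rho_2(\supp m)$ by \eqref{eq:rho}. It has no two consecutive elements. The sequences $m$ with a given $T$ are those with $m_t\geq1$ for $t\in T$, with $m_{t-1}$ arbitrary for $t\in T\setminus\{1\}$, and with all other terms zero. By Theorem \ref{theo:kl}, their images contribute $\prod_{t\in T}Y_t$.
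\end{proof}

\section{The case of Glaisher's theorem}\label{sec:gl}

Let $I=\Z/p\Z$ and $i_t=t\bmod p$. For $j\neq i$, let $c_{ij}=\delta_{j,i+1}+\delta_{j,i-1}$. No commutation or braid move applies to $\ii=(i_1,\dots,i_n)$. So $\ii$ is reduced, and each suffix is the only reduced word of its product.

\subsection{The weights}
If $p\nmid N$, the number $-\alpha_1(h_2+\cdots+h_{N+1})$ equals $2$ for $N\equiv-1\pmod p$, and $1$ otherwise. The coroot $\beta_{t+1}$ is obtained from $\beta_t$ by adding $1$ to all indices and applying $s_1$. By induction,
\begin{equation}\label{eq:beta}
\beta_t=h_1+h_2+\cdots+h_{N_t}.
\end{equation}

\subsection{Proof that $\Lh(\ii)=\G_{p,n}$}
We use the Fock space model of $V(\omega_i)$ (see \cite{MM}, with $q=1$). Give the cell in row $a\geq0$ and column $b\geq0$ the residue $i+a-b$. On the span of all Young diagrams, $f_j$ adds a cell of residue $j$ in all possible ways, and $h_j$ acts by the number of addable cells of residue $j$ minus the number of removable ones. The empty diagram generates $V(\omega_i)$.

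Call $\tau=n+1-t$ the \emph{time} of position $t$, so that the operators in the definition of $\T_i$ act in increasing time. Put $\tilde\la_\tau=\la_{n+1-\tau}$ for $1\leq \tau\leq n$ and $\tilde\la_\tau=0$ for $\tau\leq0$. Then $\Delta_\tau=\tilde\la_\tau-\tilde\la_{\tau-1}$, and we use this formula for $\tau\leq0$ as well. Let $\sigma\leq\min(p,n)$ be the first time at which the letter is $i$, and put
\[
\tau(a,b)=\sigma+(p-1)a+b,\qquad K=\{(a,b):\tau(a,b)\leq n\}.
\]
The letter at time $\tau(a,b)$ is the residue of $(a,b)$.

Consider the diagram $\{\tau(a,b)<\tau\}$. Its removable cells have $\tau(a,b)=\tau-1$, and its addable cells have $\tau\leq\tau(a,b)<\tau+p$. So it has no removable cell whose residue is the letter at time $\tau$, and its addable cells of that residue are those with $\tau(a,b)=\tau$. It follows that $K$ spans $V(\omega_i)_{w\omega_i}$. It also follows that, if every cell is added at time $\tau(a,b)$, then each coefficient $\pi_t-\gamma_t(h_{i_t})$ is zero, where $\gamma_t$ denotes the current weight.

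There is no cancellation in the Fock space. So the trails in $\T_i$ are the contents of the fillings of $K\setminus\{(0,0)\}$ by times
\[
\tau(a,b)-p\,e(a,b)\in[1,n],\qquad e(a,b)\in\Z,
\]
which increase along rows and columns. The latter condition says that $e$ is weakly decreasing along rows and columns. Every row ends with $\tau(a,b)=n$, so $e\geq0$. The lower bound on the times says that $p\,e(1,0)\leq\sigma+p-2$ and $p\,e(0,1)\leq\sigma$, when these cells are in $K$.

Put $e(0,0)=1$, since the corner is added before time $1$. Then $e$ is the indicator function of a nonempty Young diagram $H\subset K$. The possible $H$ are the corner alone if $\sigma=1$, any single column if $1<\sigma<p$, and any diagram if $\sigma=p$.

By \eqref{eq:phi}, moving one cell from time $\tau$ to time $\tau-p$ adds to the linear form the quantity
\[
\tilde\la_{\tau-p}-\tilde\la_{\tau-p+1}-\tilde\la_{\tau-1}+\tilde\la_\tau=\Delta_\tau-\Delta_{\tau-p+1}.
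\]
Hence the form attached to $H$ is
\[
\sum_{(a,b)\in H}\big(\Delta_{\tau(a,b)}-\Delta_{\tau(a,b)-p+1}\big),
\]
and this sum telescopes in each column. For $\sigma=p$ we obtain \eqref{eq:G}, where $\mu_1,\dots,\mu_B$ are the column heights of $H$. For $\sigma<p$ we obtain $\Delta_\tau\geq0$ for $\tau=1$ and for all $\tau\not\equiv1\pmod{p-1}$. The remaining $\Delta_\tau$ are at least $\Delta_1$, by \eqref{eq:G} with $B=1$. Thus $\Lh(\ii)=\G_{p,n}$.

\subsection{Proof of Theorem \ref{theo:gl}}
By Theorem \ref{theo:gen} and \eqref{eq:beta}, the maps $\Xi_\ii$ form one weight-preserving bijection from the partitions with no part divisible by $p$ onto $\bigcup_n\G_{p,n}$, and it satisfies (2). For $1\leq j<p$, the coefficient of $h_j$ in \eqref{eq:beta} exceeds that of $h_{j+1}$ by $1$ if $N_t\equiv j\pmod p$, and equals it otherwise. This gives (1). Part (3) follows from Theorem \ref{theo:gen}(3) and Lemma \ref{lem:sub}.

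It remains to identify the image. Suppose that $\la\in\G_{p,n}$ has $\tilde\la_{\tau-p+1}=\cdots=\tilde\la_\tau>0$. Take $B=\tau-p+1$ and $\mu_b=\lfloor(\tau-b)/(p-1)\rfloor$. All indices on the left of \eqref{eq:G} lie in $[\tau-p+2,\tau]$, so the left side is $0$. The right side is $\tilde\la_B>0$, a contradiction. So no element of the image has a part occurring $p$ times. By Glaisher's theorem \cite{Gl}, the partitions of a given integer with this property are as numerous as those with no part divisible by $p$. Hence the image contains all of them.\qed

\appendix
\section{Proof of technical lemmas}

\subsection{Proof of Lemma \ref{lem:trop}}
Put $A_t=\varepsilon^{\xi_t}$ with $0<\varepsilon<1$. By induction on the expression, $R$ lies between two positive constant multiples of $\varepsilon^{R^{\mathrm{trop}}(\xi)}$. If the numbers $e\cdot\xi$ are distinct, the Laurent polynomial is asymptotic to a nonzero multiple of $\varepsilon^{\min e\cdot\xi}$ as $\varepsilon\to0$. So the identity holds for a dense set of $\xi$, and both sides are continuous.

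\subsection{Proof of Lemma \ref{lem:sub}}
We use induction on $n$. Both conditions hold for $r=n$, so let $r<n$. If $n\notin S$, we may match the last letter with position $n$, and we are reduced to the pair $(n-1,r)$. If $n\in S$, the last letter must be matched with a position at most $n-p$. When $r<p$ there are too few positions, and indeed $\rho_p(S)\geq\min(p,n)>r$. When $r\geq p$, the word equals $(i_{r-p+1},\dots,i_{n-p})$. We are reduced to the pair $(n-p,r-p)$ and the set $S\cap[1,n-p]$, in accordance with \eqref{eq:rho}.

\subsection{Proof of Lemma \ref{lem:mono}}
The commutation relations give the following fact.
\begin{itemize}
\item[$(\ast)$] Each $e_j$ sends $f_{j_N}^{\pi_N}\cdots f_{j_1}^{\pi_1}v_\omega$ to a linear combination of vectors of the same form, with one exponent lowered by $1$.
\end{itemize}
Let $i=i_t$, $v=v_{\omega_i}$ and $u=s_{i_n}\cdots s_{i_{t+1}}$, with a lift $\bar u$. The vector $\xi=f_{i_n}^{\pi_n}\cdots f_{i_1}^{\pi_1}v$ has weight $us_i\omega_i$, so it is a nonzero multiple of $\bar uf_iv$. The operator $\bar ue_i\bar u^{-1}$ sends it to a nonzero multiple of $\bar uv$. The root $u\alpha_i$ is positive by (F4), so this operator is a polynomial in the $e_j$. By $(\ast)$, $\bar uv$ is a combination of monomial vectors with exponents $\pi'\leq\pi$. One of them is nonzero and of weight $u\omega_i$.

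\subsection{Proof of Lemma \ref{lem:bruhat}}
Put $u=s_{i_n}\cdots s_{i_{r+1}}$. Suppose first that positions in $Q$ spell a reduced word $(j_1,\dots,j_N)$ of $u^{-1}$. The exponents $\omega(s_{j_1}\cdots s_{j_{q-1}}h_{j_q})$ are non-negative by (F4). By (F1), placing them at these positions gives an element of $\U_r(\omega)$.

For the converse, let $(j_1,\dots,j_N)=(i_t)_{t\in Q}$. Let $W_q$ be the span of all vectors $f_{j_q}^{\pi_q}\cdots f_{j_1}^{\pi_1}v_\omega$. It is stable under the $e_j$, by $(\ast)$. We claim that its weights lie in the convex hull of the weights $u'\omega$, where $u'$ runs over the products of subwords of $(j_q,\dots,j_1)$.

The claim is clear for $q=0$. Let $\xi\in W_{q-1}$ have weight $\gamma$, let $j=j_q$, and suppose that $f_j^a\xi\neq0$. Let $b$ be maximal with $e_j^b\xi\neq0$. Then $\gamma'=\gamma+b\alpha_j$ is a weight of $W_{q-1}$. By $\mathfrak{sl}_2$-theory, $\gamma-a\alpha_j$ lies on the segment from $\gamma'$ to $s_j\gamma'$. The claim follows by induction.

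Thus, if $\U_r(\omega)$ has an element supported in $Q$, then $\omega$ is a convex combination of weights $u^{-1}u'\omega$. All of these lie in $\omega-\sum\N\alpha_i$, so one of them equals $\omega$. By (F4), $u=u'$ for some subword product $u'$. That subword contains a reduced word of $u$, and we reverse it.

\subsection{Proof of Lemma \ref{lem:straight}}
Straight vectors have the stated property by (F1) and \eqref{eq:nu}. For the second assertion, we first show that for $q\geq1$,
\begin{equation}\label{eq:half}
\text{if }\nu_{q-1}-A\alpha_{o_q}-B\alpha_{o_{q+1}}\text{ is a weight of }V(\omega_i),\text{ then }\frac{B}{g_{q+1}}\leq\frac{A}{g_q}.
\end{equation}
In the plane $\omega_i+\R\alpha_1+\R\alpha_2$, all weights lie weakly on one side of the line through $\omega_i$ and $s_i\omega_i$. The element $s_{o_{q-1}}\cdots s_{o_1}s_{o_0}$ permutes the weights and sends these two points to $\nu_{q-1}$ and $\nu_{q+1}$. So all weights lie weakly on one side of the line $A/g_q=B/g_{q+1}$. The weight $\nu_q$ has $(A,B)=(g_q,0)$, which determines the side and proves \eqref{eq:half}.

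Now let $\pi$ be as in the lemma. Put $G_{-1}=G_0=0$ and $G_q=G_{q-2}+g_q$. For $0<\zeta<1$ and $1\leq q\leq\sigma$, let $t_q(\zeta)$ be the least $t$ such that
\[
\sum_{t'\leq t,\ j_{t'}=o_q}\pi_{t'}\ \geq\ G_{q-2}+\zeta g_q .
\]
It exists and carries the letter $o_q$, because the entries of $\pi$ with a given letter add up to the sum of the $g_q$ with $q\leq\sigma$ and $o_q$ equal to that letter. For the same reason, if $\epsilon_t$ denotes the $t$-th unit vector,
\[
\pi=\int_0^1\sum_{q=1}^\sigma g_q\,\epsilon_{t_q(\zeta)}\,d\zeta .
\]
It remains to check that the integrand is straight, that is, $t_q(\zeta)<t_{q+1}(\zeta)$. These two positions carry different letters, so otherwise $t_{q+1}(\zeta)<t_q(\zeta)$. Apply the first $t_{q+1}(\zeta)$ factors of the monomial to $v_{\omega_i}$. Since $\nu_{q-1}=\omega_i-G_{q-2}\alpha_{o_q}-G_{q-1}\alpha_{o_{q+1}}$, we get a nonzero vector whose weight has $A<\zeta g_q$ and $B\geq\zeta g_{q+1}$. This contradicts \eqref{eq:half}.

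\end{document}
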